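# Counting with Sets of Executions: The Clique Problem for ω-Automatic Graphs Is Undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** An ω-automatic graph is a graph on infinite words whose edges are recognized by a Büchi automaton. Its cliques are the sets of executions that satisfy a finite-state constraint on *pairs* of executions. For each fixed $k$, one can decide whether there is a clique of size $k$. Whether one can decide the existence of an *infinite* clique, as one can for graphs on finite words, is a long-standing open problem.

In this paper, we show that this problem is undecidable. We reason about the whole set of executions instead of a fixed number of them. Constraints on pairs turn out to be enough to make this set behave as one large counter, which enumerates all functions from the set to itself. We also determine the exact complexity: the existence of an infinite clique and the existence of an uncountable clique are both $\Pi^0_1$-complete. Finally, we give one ω-automatic graph that has a clique of size continuum if and only if the continuum hypothesis holds.

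## 1 Introduction

Automatic structures are infinite structures whose elements are words and whose relations are recognized by automata that read several words in lockstep. Their first-order theories are decidable, both for finite words and for infinite words (the *ω-automatic* case) [5]. In particular, one can decide whether such a graph has a clique of a given finite size.

The existence of an infinite clique is not a first-order property. For finite words it is nevertheless decidable, and the corresponding *Ramsey quantifier* preserves regularity [18, 21]. This result has applications to liveness verification and to the decomposition of relations [3].

For infinite words, cliques have a direct meaning in verification. A word is an execution, the edge relation constrains pairs of executions, and being a clique is a $\forall\forall$-hyperproperty [7]. Asking for large cliques means asking how many different behaviors such a specification permits.

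*The problem.* Kuske [16] studied infinite and uncountable cliques in ω-automatic graphs in 2010. To the best of our knowledge, the decidability of the infinite clique problem has remained open since then. It is known to be decidable for complements of equivalence relations [2, 19]. Fig. 1 summarizes the known and the new results.

| Clique size | Finite words | Infinite words |
|---|---|---|
| A given $k$ | decidable [5] | decidable [5] |
| Every finite $k$ | **$\Pi^0_1$-complete** | **$\Pi^0_1$-complete** |
| Infinite | decidable [21] | **$\Pi^0_1$-complete** |
| Uncountable | impossible | **$\Pi^0_1$-complete** |
| Continuum | impossible | **$\Pi^0_1$-hard, with an instance equivalent to the continuum hypothesis** |

*Fig. 1. Does a graph given by an automaton have cliques of the stated size? Bold entries are proved in this paper. $\Pi^0_1$ is the class of complements of recursively enumerable sets.*

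*This work.* We settle the problem with arguments that resemble Dardinier and Müller's Hyper Hoare Logic [8], where assertions describe the entire *set* of current states, with tags that identify executions, instead of a fixed number of states. The lower bound rests on an assertion about a sum over all executions in a clique. The upper bounds describe a growing clique by the set of tagged states that the edge automaton has reached.

*Contributions.* We prove the following results.

- It is undecidable whether an ω-automatic graph has an infinite clique. This holds even under the promise that its cliques either have bounded finite size or include one of size continuum.
- The infinite and the uncountable clique problems are $\Pi^0_1$-complete. So are the corresponding problems for models of $\forall\forall$-formulas of HyperLTL.
- It is $\Pi^0_1$-complete whether an automatic graph on finite words has cliques of every finite size.
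- The Ramsey quantifier does not preserve ω-regularity, and it makes the theory of one fixed ω-automatic structure undecidable.
- There is an ω-automatic graph whose largest cliques have size exactly $\aleph_1$.

*Outline.* Sect. 2 explains the reduction informally. Sect. 3 defines it and proves it correct. Sect. 4 proves the matching upper bounds, and Sect. 5 derives the remaining results. Sect. 6 covers related work, and Sect. 7 concludes.

## 2 Counting with Executions, Informally

This section explains how a constraint on two executions can control a set of executions of unknown size.

### 2.1 What Pairs Cannot Say

A natural attempt is to let each member of a clique represent a number, and to require that every member has a successor. However, this is a $\forall\exists$-requirement. Every subset of a clique is a clique, so no edge relation can demand that some other member be present. Whatever structure we enforce must survive the removal of arbitrary members.

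### 2.2 Sweeping One Pointer

We divide time into *blocks*. In each block, an execution marks one position as its *name* and one as its *pointer*. Different executions have different names. We say that $x$ *points to* $y$ if the pointer of $x$ is at the name of $y$. Each block thus displays a partial function on the clique.

We cannot require that $x$ points to anything in a given block. We can, however, require that its pointer starts before the name of $y$, ends after it, and never jumps over it from left to right. This constraint mentions only $x$ and $y$, and it forces $x$ to point to $y$ in *some* block.

### 2.3 Sweeping All Pointers

To control all pointers simultaneously, we move them like the digits of a counter. Fix any function $f$ from the clique to itself. Give $x$ the digit $-1$, $0$, or $1$, according to whether its pointer is before, at, or after the name of $f(x)$. Read the digits of all executions as one number $N$ in base 3. Our constraints ensure, in the notation of [8], the hyper-triple

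$$\{N<0\}\ \ \textit{go to the next block}\ \ \{N\le 0\}.$$

Since $N$ starts negative and ends positive, it is zero in some block, and that block displays exactly $f$. The edge automaton knows neither $f$ nor $N$. Both exist only in our assertion about the whole set.

In particular, some block arranges the clique into a chain that represents the numbers $0,\dots,k-1$. We require every block to carry an inductive invariant [10] showing that a given counter machine does not halt on the numbers displayed in that block. If the machine does not halt, such invariants always exist. If it halts, a sufficiently long chain has none.

## 3 Undecidability

We first fix our terminology (Sect. 3.1). We then define a graph on finite words (Sect. 3.2), analyze its cliques (Sect. 3.3), and transfer the result to infinite words (Sect. 3.4).

### 3.1 Graphs and Machines

We write $[k]$ for $\{0,\dots,k-1\}$. A pair of words is read as a word of pairs of letters, where the shorter of two finite words is padded.

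**Definition 1. Automatic graphs and cliques.** An *ω-automatic graph* is a symmetric, irreflexive relation on $\Sigma^\omega$ recognized by a Büchi automaton. An *automatic graph* is such a relation on $\Sigma^*$ recognized by a finite automaton. A *clique* is a set of words in which any two distinct words are adjacent.

One may also allow a regular set of vertices, or several words representing the same vertex. This makes no difference here: the vertex set can be built into the edge relation, and adjacent words always represent different vertices.

We use the following standard facts [23]. Finite automata and Büchi automata are effectively closed under Boolean operations and projection, and their emptiness is decidable. A first-order sentence about the positions of a word, using their order and their letters, can be effectively translated into such an automaton. A Büchi automaton can be effectively translated into a deterministic parity automaton.

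**Definition 2. Counter machines.** A machine $M$ has a finite set $Q$ of states, including an initial state $q_0$ and a halting state $q_h$. Every state $q\ne q_h$ has one instruction, which acts on configurations $(q,i,j)\in Q\times\mathbb N\times\mathbb N$ as follows:

- $\mathit{inc}(q')$ leads to $(q',i,j+1)$.
- $\mathit{test}(q',q'')$ leads to $(q',i,0)$ if $j=0$, and to $(q'',i,j-1)$ otherwise.
- $\mathit{swap}(q')$ leads to $(q',j,i)$.

We say that $M$ *halts* if it reaches $q_h$ from $(q_0,0,0)$.

Using $\mathit{swap}$, these machines simulate ordinary two-counter machines. Hence non-halting is $\Pi^0_1$-complete. Moreover, for some fixed machine, it is undecidable whether $q_h$ is reached from $(q_0,0,n)$ for a given $n\ge1$ [20].

### 3.2 The Graph of a Machine

The letters of the alphabet $\Gamma$ are the subsets of the set of *marks*

$$\{\mathsf{start},\mathsf{name},\mathsf{ptr},\mathsf{keep},\mathsf{step},\mathsf{reset}\}\uplus Q.$$

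A word *carries* a mark at a position if its letter at that position contains the mark.

**Definition 3. Blocks and pointers.** A nonempty word in $\Gamma^*$ is *well-formed* if the following conditions hold.

- Its first position carries $\mathsf{start}$. Each occurrence of $\mathsf{start}$ begins a new *block*.
- Each block contains exactly one $\mathsf{name}$ and exactly one $\mathsf{ptr}$.
- The first position of each block carries exactly one of $\mathsf{keep}$, $\mathsf{step}$, and $\mathsf{reset}$, called the *mode* of the word in that block.

Two well-formed words are *aligned* if they have the same length and the same $\mathsf{start}$ positions. For aligned words $x,y$, possibly equal, and a block $b$, we use the following notation.

- $d_b(x,y)$ is $-1$, $0$, or $1$ if the pointer of $x$ is respectively before, at, or after the name of $y$.
- $x$ *points to* $y$ if $d_b(x,y)=0$, and $x$ is a *root* if it points to itself.
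- $I_b(x,y)$ is the set of states that $y$ carries at the position of the name of $x$.

We write $x<y$ if the name of $x$ is strictly before the name of $y$ in every block.

Intuitively, $q\in I_b(x,y)$ says that the invariant contains the configuration with state $q$ and with counter values represented by $x$ and $y$. Fig. 2 lists our constraints. The first three rules implement the counter of Sect. 2.3. The others say that the invariant is inductive and excludes halting.

| Rule | Requirement on the ordered pair $(x,y)$ |
|---|---|
| *Ends* | $d_b(x,y)=-1$ in the first block, and $d_b(x,y)=1$ in the last block. |
| *Digit* | Let $b$ not be the last block. If $x$ has mode $\mathsf{keep}$ in $b$, then $d_{b+1}(x,y)=d_b(x,y)$. For mode $\mathsf{step}$, $d_{b+1}(x,y)\le d_b(x,y)+1$. For mode $\mathsf{reset}$, $d_b(x,y)=1$ and $d_{b+1}(x,y)=-1$. |
| *Carry* | If $x<y$ and the mode of $x$ is not $\mathsf{keep}$, then the mode of $y$ is $\mathsf{reset}$. |
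| *Init* | If $x$ and $y$ are roots, then $q_0\in I_b(x,y)$. |
| *Inc* | If $q$ has instruction $\mathit{inc}(q')$, and $y$ points to $x$ and is not a root, then $y$ carries $q'$ wherever $x$ carries $q$. |
| *Dec* | If $q$ has instruction $\mathit{test}(q',q'')$, and $x$ points to $y$ and is not a root, then $y$ carries $q''$ wherever $x$ carries $q$. |
| *Zero* | If $q$ has instruction $\mathit{test}(q',q'')$ and $x$ is a root, then $x$ carries $q'$ wherever it carries $q$. |
| *Swap* | If $q$ has instruction $\mathit{swap}(q')$ and $q\in I_b(x,y)$, then $q'\in I_b(y,x)$. |
| *Safe* | $x$ does not carry $q_h$. |

*Fig. 2. The rules for aligned words. Each rule from Carry onward applies separately within every block $b$.*

**Definition 4. The graph $G_M$.** Two words $x,y$ are adjacent in $G_M$ iff they are well-formed and aligned, $x<y$ or $y<x$ holds, and each of the pairs $(x,x)$, $(x,y)$, $(y,x)$, $(y,y)$ satisfies all rules of Fig. 2.

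This relation is symmetric and irreflexive. The relations "in the same block" and "in consecutive blocks" are first-order definable from the $\mathsf{start}$ marks. Hence every condition above is a first-order statement about the positions of the pair of words. Thus $G_M$ is an automatic graph, and its automaton is computable from $M$.

### 3.3 Soundness and Completeness

All words in a clique of $G_M$ have the same length, so every clique is finite. The following lemma is the step that needs an assertion about the whole clique.

**Lemma 1. Every function is displayed.** *Let $X$ be a clique of $G_M$ with at least two elements, and let $f:X\to X$. Then there is a block in which every $x\in X$ points to $f(x)$.*

*Proof.* Every member of $X$ is adjacent to another member, so all pairs in $X\times X$ satisfy the rules. The relation $<$ orders $X$ linearly, say as $x_0<\dots<x_{k-1}$. Define

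$$N_b=\sum_{i<k} d_b\big(x_i,f(x_i)\big)\cdot 3^{\,k-1-i}.$$

By *Ends*, this integer is negative in the first block and positive in the last.

Let $b$ be a block other than the last. If all modes in $b$ are $\mathsf{keep}$, then $N_{b+1}=N_b$ by *Digit*. Otherwise, let $i$ be the least index for which $x_i$ has another mode. By *Carry*, every $x_j$ with $j>i$ has mode $\mathsf{reset}$. By *Digit*, the digits before $i$ are unchanged, digit $i$ grows by at most 1, and every later digit decreases by 2. Therefore

$$N_{b+1}-N_b\ \le\ 3^{k-1-i}-2\sum_{i<j<k}3^{k-1-j}\ =\ 1.$$

It follows that $N_b=0$ for some $b$. A leading nonzero digit outweighs all later digits together, so all digits in this block are zero. ∎

**Lemma 2. Soundness.** *Suppose that $M$ halts, and that its counters never exceed $m\ge1$. Then every clique of $G_M$ has at most $m$ elements.*

*Proof.* Suppose that $x_0,\dots,x_m$ are distinct and form a clique. By Lemma 1, there is a block $b$ in which $x_0$ points to itself and $x_j$ points to $x_{j-1}$ for all $j\ge1$. Since the names are at different positions, $x_0$ is the only root in this block.

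We show by induction along the run of $M$ that each of its configurations $(q,i,j)$ satisfies $q\in I_b(x_i,x_j)$. For the initial configuration, this is *Init* for $(x_0,x_0)$. For the inductive step, we know that $x_j$ carries $q$ at the name of $x_i$. There are four cases.

- For $\mathit{inc}(q')$, rule *Inc* for $(x_j,x_{j+1})$ gives $q'\in I_b(x_i,x_{j+1})$.
- For $\mathit{test}(q',q'')$ with $j>0$, rule *Dec* for $(x_j,x_{j-1})$ gives $q''\in I_b(x_i,x_{j-1})$.
- For $\mathit{test}(q',q'')$ with $j=0$, rule *Zero* gives $q'\in I_b(x_i,x_0)$.
- For $\mathit{swap}(q')$, rule *Swap* gives $q'\in I_b(x_j,x_i)$.

Since $M$ halts, some member of the clique carries $q_h$. This contradicts *Safe*. ∎

**Lemma 3. Completeness.** *If $M$ does not halt, then $G_M$ has a clique of size $k$ for every $k\ge2$.*

*Proof.* We construct words $x_0,\dots,x_{k-1}$ with $(2k+1)^k$ blocks, numbered from 0. Each block has positions $0,\dots,2k$.

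*Names, pointers, and modes.* The name of $x_i$ is always at position $2i+1$, so $x_0<\dots<x_{k-1}$. Write the block number $b$ in base $2k+1$ as $c_0\dots c_{k-1}$, with the most significant digit first. In block $b$, the pointer of $x_i$ is at position $c_i$.

In the last block, all modes are $\mathsf{keep}$. In any other block, let $i$ be the largest index with $c_i<2k$. Then $x_i$ has mode $\mathsf{step}$, the earlier words have mode $\mathsf{keep}$, and the later words have mode $\mathsf{reset}$.

Rule *Carry* holds by construction. Position $0$ is before all names and position $2k$ is after all names, which gives *Ends* and the $\mathsf{reset}$ case of *Digit*. A pointer in mode $\mathsf{keep}$ does not move. A pointer in mode $\mathsf{step}$ advances by one position and so cannot jump over a name. Hence *Digit* holds.

*Invariants.* Fix a block. Each word points to at most one word. Let $\mathit{val}(x)$ be the least number of pointers that one must follow from $x$ to reach a root. It is undefined if no root is reached. Roots have value 0, and the following holds:

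(∗) If $y$ points to $x$ and is not a root, then $\mathit{val}(y)$ is defined iff $\mathit{val}(x)$ is, and in that case $\mathit{val}(y)=\mathit{val}(x)+1$.

Whenever both values are defined, let $y$ carry, at the name of $x$, exactly those $q$ for which $(q,\mathit{val}(x),\mathit{val}(y))$ is reachable from the initial configuration. No states are carried anywhere else.

Rule *Init* holds because the initial configuration is reachable. The reachable configurations are closed under the instructions, which gives *Zero* and *Swap* and, together with (∗), *Inc* and *Dec*. Rule *Safe* holds because $M$ does not halt. ∎

**Theorem 1. Unbounded cliques.** *It is $\Pi^0_1$-complete whether an automatic graph has cliques of every finite size.*

*Proof.* Lemmas 2 and 3 give a reduction from non-halting. The problem is in $\Pi^0_1$ because the existence of a clique of size $k$ is decidable, uniformly in $k$. ∎

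### 3.4 From Finite to Infinite Words

An infinite execution has time to take part in larger and larger finite cliques. Let $\Sigma=\Gamma\uplus\{0,1\}$, and call the two new letters *separators*.

**Definition 5. The graph $G_M^\omega$.** Distinct words $\alpha,\beta\in\Sigma^\omega$ are adjacent iff the following conditions hold.

1. They have separators at the same positions.
2. Their first difference is at a separator.
3. Whenever $s<s'$ are consecutive separator positions and the first difference is at or before $s$, the factors of $\alpha$ and $\beta$ strictly between $s$ and $s'$ are adjacent in $G_M$.

These conditions are again first-order, so $G_M^\omega$ is an ω-automatic graph computable from $M$.

**Theorem 2. Undecidability.** *If $M$ does not halt, then $G_M^\omega$ has a clique of size $2^{\aleph_0}$. If $M$ halts, then its cliques have bounded finite size. Consequently, for ω-automatic graphs, the existence of arbitrarily large finite cliques, of an infinite clique, of an uncountable clique, and of a clique of size $2^{\aleph_0}$ are all $\Pi^0_1$-hard.*

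*Proof.* Suppose that $M$ does not halt. For each $n\ge1$, Lemma 3 gives a clique $\{u_\sigma\mid\sigma\in\{0,1\}^n\}$ of size $2^n$ in $G_M$. Its members have the same length. Hence the words

$$c_1\,u_{c_1}\ c_2\,u_{c_1c_2}\ c_3\,u_{c_1c_2c_3}\cdots\qquad\text{for } c_1c_2\ldots\in\{0,1\}^\omega$$

are pairwise adjacent in $G_M^\omega$.

Now suppose that $M$ halts, and let $m$ be as in Lemma 2. We show that every finite clique $X$, and hence every clique, has at most $2m$ elements. All members of $X$ have the same separator positions.

If there are infinitely many separators, choose two consecutive ones that lie after the first difference of every pair in $X$. The factors between them form a clique of size $|X|$ in $G_M$, so $|X|\le m$.

Otherwise, we use that a member of $X$ is determined by its sequence of separators, by condition 2. If there is at most one separator, then $|X|\le2$. If there are more, let $s<s'$ be the last two separator positions. Members whose separator sequences differ at or before $s$ have adjacent factors between $s$ and $s'$. So there are at most $m$ different sequences up to $s$, and each has at most two continuations. ∎

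If two distinct words are not adjacent in $G_M^\omega$, then finite prefixes already show this. The theorem therefore holds even when being a clique is a 2-safety hyperproperty.

## 4 Matching Upper Bounds

The infinite clique problem quantifies over infinitely many infinite words, so it is not obviously arithmetical. In this section, we show that it is in $\Pi^0_1$, and that the same holds for uncountable cliques. We describe a general way of growing a clique from finite pieces (Sect. 4.1) and instantiate it twice (Sects. 4.2 and 4.3).

Fix an ω-automatic graph and a complete deterministic parity automaton $\mathcal A$ for its edges. Transitions have priorities from a finite set that contains 0. A run accepts iff the largest priority that occurs infinitely often is even. For adjacent words $\alpha,\beta$, let $p(\alpha,\beta)$ be this priority. The pair is *settled at $t$* if no larger priority occurs after the first $t$ letters. Every adjacent pair is settled at all sufficiently large $t$.

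### 4.1 Schedules

A schedule prescribes how finitely many prefixes branch, and which pairs of them must make progress toward acceptance.

**Definition 6. Schedules and threads.** A *schedule* is a computable sequence $(k_n,\pi_n,P_n)_{n\in\mathbb N}$, where $k_0=1$, $\pi_n:[k_{n+1}]\to[k_n]$, and $P_n$ is a set of pairs $i<j$ in $[k_{n+1}]$ with $\pi_n(i)<\pi_n(j)$.

A *thread* is a sequence $\theta$ with $\theta(n)\in[k_n]$ and $\pi_n(\theta(n+1))=\theta(n)$ for all $n$. We write $\theta\lhd\eta$ if $(\theta(n+1),\eta(n+1))\in P_n$ for all but finitely many $n$.

**Definition 7. Stages and solutions.** A *stage* of width $k$ consists of finite words $v_0,\dots,v_{k-1}$ of equal length and an even priority $p_{ij}$ for each $i<j<k$.

A *solution* of a schedule is a sequence of stages $D_n$ of width $k_n$, where $D_0$ consists of the empty word. Each $D_{n+1}=(v',p')$ must *continue* $D_n=(v,p)$, in the following sense.

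1. For all $i$, the word $v_{\pi_n(i)}$ is a proper prefix of $v'_i$.
2. For all $(i,j)\in P_n$, we have $p'_{ij}=p_{\pi_n(i)\pi_n(j)}$, and this is the largest priority on the newly added part of the run of $\mathcal A$ on $(v'_i,v'_j)$.

**Lemma 4. Solutions yield cliques.** *If a schedule has a solution, then one can assign an infinite word $W(\theta)$ to each thread such that $\theta\lhd\eta$ implies that $W(\theta)$ and $W(\eta)$ are adjacent.*

*Proof.* Let $W(\theta)$ be the limit of the words with index $\theta(n)$ in $D_n$. It exists by condition 1. Suppose that $\theta\lhd\eta$. By condition 2, the priority that $D_n$ assigns to $(\theta(n),\eta(n))$ is eventually a constant even number. From then on, it is the largest priority on each new part of the run on $(W(\theta),W(\eta))$. So this run accepts. ∎

The next lemma replaces a stage by its set of tagged states.

**Lemma 5. Solvability.** *For a fixed schedule, the existence of a solution is a $\Pi^0_1$ property of $\mathcal A$.*

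*Proof.* The *summary* of a stage consists of its priorities $p_{ij}$ and the set

$$\{(i,j,q)\mid i,j\in[k],\ \mathcal A\text{ reaches }q\text{ on }(v_i,v_j)\}.$$

There are finitely many candidate summaries of each width, and we can list them.

Whether a stage with summary $S$ has a continuation at step $n$ with summary $S'$ depends only on $S$, $S'$, and $n$. Apart from the equalities between priorities in condition 2, it asks for $k_{n+1}$ nonempty words of equal length. These words must take $k_{n+1}^2$ copies of $\mathcal A$ from given states to given states, with given maximal priorities in the copies indexed by $P_n$. This is a decidable reachability question in a product automaton that records the maximal priorities.

The finite sequences of summaries that start with the summary of $D_0$ and respect this relation form a finitely branching tree with computable levels. A solution exists iff this tree has an infinite branch. By König's lemma, this holds iff every level is nonempty. ∎

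### 4.2 Infinite Cliques

For infinite cliques, we add one execution at a time. The last index stands for all executions that have not yet branched off.

**Theorem 3. Infinite cliques.** *It is $\Pi^0_1$-complete whether an ω-automatic graph has an infinite clique.*

*Proof.* Consider the schedule

$$k_n=n+1,\qquad \pi_n(i)=\min(i,n),\qquad P_n=\{(i,j)\mid i<j<n\}.$$

By Thm. 2 and Lemma 5, it suffices to show that it has a solution iff there is an infinite clique.

The threads $\theta_i(n)=\min(i,n)$ satisfy $\theta_i\lhd\theta_j$ for $i<j$. Since adjacent words are distinct, Lemma 4 turns a solution into an infinite clique.

Conversely, let $X$ be an infinite clique. By compactness, there is a word $\gamma\in\Sigma^\omega$ each of whose prefixes is shared by infinitely many members of $X$. We choose distinct words $\alpha_0,\alpha_1,\ldots\in X$ and lengths $0=t_0<t_1<\cdots$ such that all pairs $(\alpha_i,\alpha_j)$ with $i<j<n$ are settled at $t_n$.

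Given $\alpha_0,\dots,\alpha_{n-1}$ and $t_n$, choose a new $\alpha_n\in X$ that agrees with $\gamma$ on the first $t_n$ letters. Then choose $t_{n+1}>t_n$ large enough that

- all pairs with $i<j\le n$ are settled at $t_{n+1}$, and
- each pair with $i<j<n$ sees the priority $p(\alpha_i,\alpha_j)$ between $t_n$ and $t_{n+1}$.

Let $D_n$ consist of the prefixes of length $t_n$ of $\alpha_0,\dots,\alpha_{n-1},\gamma$, with $p_{ij}=p(\alpha_i,\alpha_j)$ for $j<n$ and $p_{in}=0$. These stages form a solution. ∎

### 4.3 Uncountable Cliques

For uncountable cliques, we duplicate a whole final segment of the executions at each step. This pattern comes from Velleman's morasses [25] and Todorčević's construction schemes [24]. We prove the property that we need directly.

**Definition 8. The duplication schedule.** Let $k_0=1$, and divide the steps into consecutive *phases*. The phase that starts at step $s$ has $k_s$ steps, with *thresholds* $r_{s+j}=j$ for $j<k_s$. Let $k_{n+1}=2k_n-r_n$, and note that $r_n<k_n$. Define two increasing maps from $[k_n]$ to $[k_{n+1}]$:

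$$\iota^0_n(j)=j,\qquad\qquad \iota^1_n(j)=\begin{cases}j&\text{if }j<r_n,\\ j+k_n-r_n&\text{if }j\ge r_n.\end{cases}$$

Their images cover $[k_{n+1}]$. Let $\pi_n$ be their common left inverse, and let

$$P_n=\{(\iota^c_n(i),\iota^c_n(j))\mid i<j<k_n,\ c\in\{0,1\}\}.$$

At each step, a thread follows one of the two maps, and it follows both if it is below the threshold. Thus $\theta\lhd\eta$ means that, at almost every step, $\theta$ is below $\eta$ and both follow a common map. We say that $\theta$ *moves* at step $n$ if $\theta(n+1)\neq\theta(n)$.

**Lemma 6. Uncountably many threads.** *The duplication schedule has threads $(\theta_\xi)_{\xi<\omega_1}$ with $\theta_\xi\lhd\theta_\zeta$ for all $\xi<\zeta$.*

*Proof.* Call a phase *quiet* for a set of threads if none of them moves during it. We construct the threads by transfinite recursion, starting with the constant thread 0. We maintain the invariant that every finite set of constructed threads has infinitely many quiet phases. This invariant is preserved by increasing unions.

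Let $C$ be the nonempty countable set of threads constructed so far. Any two distinct members of $C$ are related by $\lhd$. So each finite $F\subseteq C$ is eventually *synchronized*: at every later step, all its members follow a common map.

We build the next thread $\eta$ step by step. We keep a finite set $F\subseteq C$, initially empty, that is already synchronized and whose members are currently strictly below $\eta$. In a *default step*, $\eta$ follows $\iota^1_n$ if some member of $F$ moves, and $\iota^0_n$ otherwise. Then $\eta$ and all members of $F$ follow a common increasing map, so $\eta$ stays above them.

Enumerate $C$ in an infinite sequence, with repetitions if necessary. For each $\theta$ in this sequence, let $F'=F\cup\{\theta\}$ and proceed as follows.

1. Take default steps until the start $s$ of a phase that is quiet for $F'$ and by which $F'$ is synchronized.
2. Take default steps until step $n=s+\eta(s)$, which belongs to this phase. The thread $\eta$ does not move in the meantime, so $r_n=\eta(n)$.
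3. At step $n$, let $\eta$ follow $\iota^1_n$. The members of $F$ are below the threshold, so they also follow $\iota^1_n$. Now $\eta(n+1)=k_n$, whereas the members of $F'$ have not moved and are below $k_n$. Replace $F$ by $F'$.
4. Take default steps until another full phase that is quiet for $F$ has passed. This phase is also quiet for $\eta$.

Once $\theta$ belongs to $F$, it stays below $\eta$ and shares a map with $\eta$ at every step. Hence $\theta\lhd\eta$ for all $\theta\in C$. Item 4 ensures the invariant for $C\cup\{\eta\}$. ∎

**Theorem 4. Uncountable cliques.** *It is $\Pi^0_1$-complete whether an ω-automatic graph has an uncountable clique.*

*Proof.* By Thm. 2 and Lemma 5, it suffices to show that the duplication schedule has a solution iff there is an uncountable clique. A solution yields such a clique by Lemmas 4 and 6.

Conversely, let $X$ be an uncountable clique. For a set $Y$ of tuples and a tuple $a$, write $Y_a=\{b\mid(a,b)\in Y\}$. Call a subset of $X^0$ *large* if it is nonempty. Call $Y\subseteq X^{k+1}$ *large* if $Y_\alpha$ is large for uncountably many $\alpha\in X$. Induction on the length of the tuples gives three facts.

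- (a) If a large set is covered by countably many sets, then one of them is large.
- (b) A large set remains large after removing all tuples that have an entry in a given finite set.
- (c) A set $Y\subseteq X^{r+l}$ is large iff $\{a\in X^r\mid Y_a\text{ is large}\}$ is large.

Consider a stage $(v,p)$ whose words have length $t$. A tuple $(\alpha_0,\dots,\alpha_{k-1})$ of distinct members of $X$ *fits* this stage if each $v_i$ is a prefix of $\alpha_i$ and, for all $i<j$, the pair $(\alpha_i,\alpha_j)$ is settled at $t$ and $p(\alpha_i,\alpha_j)=p_{ij}$. We construct a solution in which every stage is fitted by a large set of tuples. Every member of $X$ fits $D_0$.

Suppose that the set $Y$ of tuples fitting $D_n$ is large. Define

$$Y'=\{(a,b,b')\mid a\in X^{r_n},\ b,b'\in Y_a,\ b\text{ and }b'\text{ have no common entry}\}.$$

By (c), the tuples $(a,b)\in Y$ for which $Y_a$ is large form a large set. For each of them, $Y'_{(a,b)}$ is large by (b). So $Y'$ is large by (c).

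Each tuple in $Y'$ consists of $k_{n+1}$ distinct members of $X$. Its restrictions along $\iota^0_n$ and $\iota^1_n$ are $(a,b)$ and $(a,b')$, and both fit $D_n$. Cut its words at a length greater than that of $D_n$. Choose this length so large that all pairs are settled, and that every pair indexed by $P_n$ has seen its priority again since the end of $D_n$. These prefixes, with the priorities $p(\alpha_i,\alpha_j)$, form a stage that continues $D_n$ and that the tuple fits.

There are only countably many stages. By (a), some continuation of $D_n$ is fitted by a large set, and we take it as $D_{n+1}$. ∎

## 5 Consequences

We now apply the constructions of Sects. 3 and 4 to temporal hyperproperties, to the Ramsey quantifier, and to cliques of size continuum.

### 5.1 The Size of Models of Hyperproperties

A HyperLTL formula $\forall\pi\forall\pi'.\,\psi$ holds for a set of traces iff every pair of its traces satisfies the LTL formula $\psi$ [6]. Such a formula has a nonempty model iff it has a model with one trace, and its satisfiability is PSPACE-complete [9]. Asking for large models is much harder.

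**Theorem 5. Large models.** *For HyperLTL formulas $\forall\pi\forall\pi'.\,\psi$, the existence of arbitrarily large finite models, of an infinite model, and of an uncountable model are each $\Pi^0_1$-complete. This holds even if $\psi$ defines a safety property.*

*Proof.* Join distinct traces $\alpha,\beta$ if $\psi$ holds for all four pairs in $\{\alpha,\beta\}^2$. This graph is ω-automatic, and its cliques with at least two elements are exactly the models with at least two elements. The upper bounds follow from Thms. 3 and 4 and from decidability for each finite size.

For hardness, encode the letters of $\Sigma$ by sets of propositions. The relation "both traces are over $\Sigma$, and they are equal or adjacent in $G_M^\omega$" is a first-order safety property. Every first-order property of infinite words can be effectively expressed in LTL [12]. The models of the resulting formula are the cliques of $G_M^\omega$, so Thm. 2 applies. ∎

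### 5.2 The Ramsey Quantifier

Applied to a relation $R(\alpha,\beta,\gamma)$, the Ramsey quantifier yields the set of parameters $\gamma$ for which $R(\cdot,\cdot,\gamma)$ has an infinite clique. Thm. 2 shows that no automaton for this set can be computed. In fact, there may be no such automaton at all.

**Theorem 6. Failure of regularity.** *There is a ternary ω-automatic relation for which the Ramsey quantifier yields a set that is not ω-regular. There is an ω-automatic structure whose first-order theory with the Ramsey quantifier is undecidable.*

*Proof.* Fix a machine $M$ for which halting from $(q_0,0,n)$ is undecidable. We modify $G_M^\omega$ by adding a mark $\star$ and letting the rules read a parameter $\gamma\in\{0,1\}^\omega$. Each block of the factors compared in Def. 5 must now contain at least two positions at which $\gamma$ has a 1. Call the first two $t_1<t_2$. We replace *Init* by three rules.

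- Every root carries $\star$ at $t_1$.
- If $y$ points to $x$ and is not a root, and $x$ carries $\star$ at $t$ with $t_1\le t<t_2$, then $y$ carries $\star$ at $t+1$.
- If $x$ is a root and $y$ carries $\star$ at $t_2$, then $q_0\in I_b(x,y)$.

This defines one ω-automatic relation $R$. For the parameter $\gamma_n=(10^{n-1})^\omega$, we have $t_2=t_1+n$ in every block.

Suppose that $M$ halts from $(q_0,0,n)$ with counters bounded by $m\ge n$. In the block used for Lemma 2, the word $x_j$ carries $\star$ at $t_1+j$ for all $j\le n$. Hence $q_0\in I_b(x_0,x_n)$, and the rest of that proof is unchanged.

Suppose that $M$ does not halt from $(q_0,0,n)$. In Lemma 3, append $2n$ further positions to every block, and use the configurations reachable from $(q_0,0,n)$. Let $y$ carry $\star$ at $t_1+\mathit{val}(y)$ if its value is defined and at most $n$, and nowhere else. By (∗), the new rules hold wherever in $\gamma_n$ the factor starts.

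The proof of Thm. 2 now shows that $R(\cdot,\cdot,\gamma_n)$ has an infinite clique iff $M$ does not halt from $(q_0,0,n)$. Membership of $\gamma_n$ in a fixed ω-regular language is decidable, which proves the first claim.

For the second claim, equip $\Sigma^\omega$ with $R$, the function that deletes the first letter, and predicates that test the first letter. This structure is ω-automatic. The word $\gamma_n$ is the unique word that starts with $10^{n-1}$ and is unchanged by deleting $n$ letters. So a first-order definition of $\gamma_n$ can be computed from $n$. ∎

### 5.3 Cliques of Size Continuum

A first-order definable set in an ω-automatic structure is either countable or of size continuum [13, 17]. The size of a largest clique does not obey this dichotomy.

For $\alpha,\beta\in\{-,0,1\}^\omega$, write $\alpha\sqsubseteq\beta$ if $\alpha(n)\in\{-,\beta(n)\}$ for almost all $n$. Let $H$ be the ω-automatic graph in which distinct words $\alpha,\beta$ are adjacent iff

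- neither has the letter $-$ at their first difference, and
- $\alpha\sqsubseteq\beta$ or $\beta\sqsubseteq\alpha$.

**Theorem 7. A largest clique of size $\aleph_1$.** *The graph $H$ has a clique of size $\aleph_1$ and no larger clique. Hence it has a clique of size $2^{\aleph_0}$ iff the continuum hypothesis holds.*

*Proof.* Encode a thread $\theta$ of the duplication schedule by a word. Its $n$-th letter is $-$ if $\theta(n)<r_n$, is $1$ if $\theta$ moves at step $n$, and is $0$ otherwise. The words of two distinct threads agree until the threads separate, and at that step their letters are 0 and 1.

If $\theta\lhd\eta$, then at almost every step where $\theta$ is at or above the threshold, so is $\eta$, and both follow the same map. Hence their words are related by $\sqsubseteq$. Lemma 6 therefore gives a clique of size $\aleph_1$.

Now let $X$ be any clique, and let $\beta\in X$. For each $\alpha\in X$ with $\alpha\sqsubseteq\beta$, choose a prefix after which $\alpha(n)\in\{-,\beta(n)\}$ always holds. Two distinct such words cannot have the same chosen prefix. Otherwise, at their first difference $n$, neither letter would be $-$, so both would equal $\beta(n)$. Thus each member of $X$ has only countably many $\sqsubseteq$-predecessors in $X$.

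Suppose that $|X|>\aleph_1$, and choose $Y\subseteq X$ of size $\aleph_1$. At most $\aleph_1$ members of $X$ are predecessors of members of $Y$, so some $\beta\in X$ is not one. Then $\alpha\sqsubseteq\beta$ for all $\alpha\in Y$. This gives $\beta$ uncountably many predecessors, a contradiction. ∎

## 6 Related Work

*Cliques in automatic graphs.* Rubin [21] shows that the Ramsey quantifier effectively preserves regularity over finite words. Kuske and Lohrey [18] extend decidability to a fragment of second-order logic, and Bergsträßer et al. [3] determine the complexity of the quantifier over finite words and trees. Thm. 1 is consistent with these results, because $G_M$ never has an infinite clique. Unbounded finite cliques are also an obstruction to the regular colorings studied by Barceló et al. [1]. Thm. 1 shows that this obstruction cannot be detected algorithmically.

*ω-automatic structures.* The quantifiers "infinitely many" and "uncountably many" preserve decidability over ω-automatic structures [13, 17]. They count the elements that satisfy a formula, but do not relate these elements to each other. The work closest to ours is that of Kuske [16], who shows that every uncountable ω-automatic graph has an uncountable clique or independent set, though not always an ω-regular one. Löding and Spinrath [19] decide whether an ω-automatic equivalence relation has finite index. Bergsträßer and Ganardi [2] improve the complexity by searching for infinite cliques in its complement. Thm. 2 rules out an extension of these algorithms to all ω-automatic graphs.

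*Reasoning about sets of executions.* Hyper Hoare Logic [8] supports assertions about arbitrary sets of tagged states, including aggregates that no fixed number of executions can express. The number $N_b$ in Lemma 1 is such an aggregate, and the summaries in Lemma 5 are such sets. That work is about proving properties of a given program and does not consider clique problems. Undecidability proofs for HyperLTL satisfiability [9, 11] use quantifier alternation to demand further traces, whereas Thm. 5 needs only two universal quantifiers. Bertrand et al. [4] decide a control problem for all population sizes when each agent has its own finite state. In our setting, each *pair* of executions has a state, which is what allows pointers to be compared across blocks.

*Uncountable cliques.* Shelah [22] and Kubiś and Vejnar [15] construct Borel relations that contain the square of an uncountable set but of no perfect set. Thm. 7 exhibits a related phenomenon in a relation recognized by a finite automaton. Lemma 6 is a variant of known constructions [24, 25]. The large sets in Thm. 4 iterate the quantifier "there exist uncountably many", and the resulting upper bound is analogous to Keisler's completeness theorem for that quantifier [14].

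## 7 Conclusion and Future Work

We have shown that the infinite clique problem for ω-automatic graphs is undecidable, and that it is $\Pi^0_1$-complete, as is its uncountable variant. Both bounds come from treating the set of executions as a single object. Its members jointly form a counter that no pair can observe, and its set of tagged automaton states determines how it can grow.

Two questions remain. First, our graphs are far from being complements of equivalence relations, and it would be useful to find larger classes for which the problem is decidable. Second, Thm. 2 shows that the existence of a *perfect* clique (a nonempty closed clique without isolated points) is $\Pi^0_1$-hard, but we have not determined its exact complexity.
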